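# Rigorous bounds on the threshold of interchain excitation transport in the coupled Schrödinger model of DNA

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study two linearly coupled nonlinear Schrödinger equations which describe torsional excitations of the DNA double helix. Initially one chain carries a breather of norm $M$ and the other is at rest. The threshold between interchain transport and localization has so far been estimated by collective coordinates and simulations. We bound it from both sides for the full equations, with no assumption on the shape of the evolving excitation. Let $\kappa$ be the coupling. If $M\le5\sqrt\kappa$, more than half of the norm passes to the second chain within the time $1.12/\kappa$. If $M\ge8\sqrt\kappa$, this never happens. The proof replaces the phase trajectory of the reduced model by a barrier curve which the exact solution cannot cross. We also give criteria for excitations of arbitrary shape and carry the bounds over to the Yakushevich-type lattice at small amplitudes.

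## 1. Introduction

Reduced mechanical models make the long-time dynamics of DNA accessible to analysis. Radial models describe the separation of the strands [1], while models of the Yakushevich type describe the rotation of the bases [2,3]. In the latter the molecule consists of two coupled chains of pendula. A basic question is whether an excitation created on one chain stays there.

Kovaleva and Manevitch [4] reduced this problem to two coupled nonlinear Schrödinger equations. Assuming a breather of fixed form, they obtained a phase plane on which the limiting phase trajectory [5] separates exchange from localization. Kosevich, Manevitch and Savin had found both regimes in coupled Fermi–Pasta–Ulam chains [6].

The same equations govern the dual-core optical coupler. Soliton switching in it was found numerically [7] and studied with trial functions of fixed [8] and variable [9,10] width; see the recent review [11]. At the threshold, dispersion, nonlinearity and coupling are of the same order. No small parameter then controls the deformation of the breather or its radiation, so these reductions do not bound the true threshold. Rigorous reductions are known in other settings, such as small solutions in a double-well potential [12]. We know of no proved two-sided bound for the present problem.

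We prove that the transition lies in the interval
$$5\sqrt\kappa\le M\le8\sqrt\kappa .$$
The fixed-form approximation gives $4\sqrt{3\kappa}\approx6.93\sqrt\kappa$. The localization bound is an energy-barrier argument of the classical kind [13], and its constant is also the barrier of the variable-width approximation. The transport bound is the main result. It cannot follow from the absence of an energy barrier alone, because the excitation could turn back after deforming or radiating. We exclude this by inequalities valid for all profiles.

## 2. Model formulation

For identical strands, the Hamiltonian of [3,4] in dimensionless form is
$$H=H_1+H_2-\chi\sum_n\big[1-\cos(\psi_{n,1}-\psi_{n,2})\big],$$
$$H_i=\sum_n\Big\{\tfrac12\dot\psi_{n,i}^2+c^2\big[1-\cos(\psi_{n+1,i}-\psi_{n,i})\big]+1-\cos\psi_{n,i}\Big\}.\tag{1}$$
Here $\psi_{n,i}$ is the rotation angle of the $n$-th base of chain $i$, and $\chi>0$ is the interchain coupling. The envelopes of long small-amplitude waves satisfy (see Appendix)
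$$i\partial_T\varphi_1+\partial_\xi^2\varphi_1+|\varphi_1|^2\varphi_1+\kappa\varphi_2=0,\qquad i\partial_T\varphi_2+\partial_\xi^2\varphi_2+|\varphi_2|^2\varphi_2+\kappa\varphi_1=0,\tag{2}$$
with $\kappa>0$. This system is globally well posed in $H^1(\mathbb R)$ and preserves higher regularity [14]. It conserves the energy and the norm $M=\int(|\varphi_1|^2+|\varphi_2|^2)\,d\xi$. The invariant found in [4] is proportional to $M$ evaluated on the trial function.

Put $\eta=M/4$, $x=\eta\xi$, $\tau=\eta^2T$ and $(\varphi_1,\varphi_2)=2\eta(u,v)$. Then
$$iu_\tau+u_{xx}+4|u|^2u+kv=0,\qquad iv_\tau+v_{xx}+4|v|^2v+ku=0,\qquad k=\frac{16\kappa}{M^2},\tag{3}$$
and $w=(u,v)$ has unit $L^2$ norm. We always take $v(0)=0$. The breather of an isolated chain, which is a soliton of the envelope equation, corresponds to
$$u(x,0)=2^{-1/2}\operatorname{sech}x,\qquad v(x,0)=0.\tag{4}$$

Let $\rho=|u|^2+|v|^2$ and $\langle f\rangle=\int f\rho\,dx$. Define the unit Stokes vector $S(x)$ and its mean by
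$$\rho S=\big(2\operatorname{Re}\bar uv,\ 2\operatorname{Im}\bar uv,\ |u|^2-|v|^2\big),\qquad (s,j,d)=\langle S\rangle .$$
The chains carry the fractions $(1\pm d)/2$ of the norm. We also set
$$\sigma=\sqrt{1-j^2-d^2},\qquad b=\sqrt3\,\|w_x\|,\qquad X=4\langle\rho S_1S_3\rangle .$$
The conserved energy, measured from that of (4), is
$$e=\frac{b^2+1}{3}-\langle\rho(1+S_3^2)\rangle-ks.\tag{5}$$
For (4) we have $b=1$ and $e=0$. Differentiating $\int|u|^2dx$ and $\int\bar uv\,dx$ gives the exact equations
$$d'=-2kj,\qquad j'=2kd-X,\qquad(\sigma^2)'=2jX,\tag{6}$$
with $d=1$ and $j=\sigma=0$ at $\tau=0$. The Cauchy–Schwarz inequality and $|S|=1$ give
$$s^2\le\langle S_1^2\rangle\le\sigma^2.\tag{7}$$

## 3. Breather localization and inter-chain transport

If both components keep the profile (4), equation (5) becomes $3ks=1-d^2$. The value $d=0$ is then accessible only for $k\ge1/3$, which is the fixed-form threshold quoted above. For exact solutions system (6) is not closed, and we estimate $X$ instead.

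**Lemma 1.** *For every Hermitian $2\times2$ matrix $L$ and every $w\in H^1(\mathbb R;\mathbb C^2)$,*
$$\|w_x\|^2\ge2\int(w^\dagger Lw)\,|Lw|^2dx-\tfrac13\|Lw\|^6 .$$

*Proof.* Let $h(x)=\int\operatorname{sgn}(x-y)|Lw(y)|^2dy$, so that $h_x=2|Lw|^2$. Integration by parts gives
$$0\le\|w_x+hLw\|^2=\|w_x\|^2-\int h_x\,w^\dagger Lw\,dx+\tfrac12\int h^2h_x\,dx .$$
The last term equals $\|Lw\|^6/3$. ∎

The use of the cumulative norm in sharp one-dimensional inequalities is known from Benguria and Loss [15]; a matrix version appears in [16].

Apply Lemma 1 with scalar $L$, first to $w$ and then to $(u,0)$ and $(0,v)$ separately. Optimizing the scalar gives
$$\langle\rho\rangle\le\frac b3,\qquad\langle\rho(1+S_3^2)\rangle\le\frac{2\gamma b}3,\qquad\gamma=\frac{\sqrt{1+3d^2}}2\le1 .$$
Together with (5) and $|S_1S_3|\le1/2$, this yields
$$b^2-2\gamma b+1\le3e+3ks,\qquad|X|\le\tfrac23b.\tag{8}$$
Taking $\tau=0$ shows that $e\ge0$.

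We also use the Sz.-Nagy inequality $\int f^6dx\le4\pi^{-2}\|f\|^4\|f_x\|^2$ for real $f\in H^1(\mathbb R)$ [17]. Taking $f=\sqrt\rho$ and using (7), we obtain
$$|X|\le4\langle\rho^2\rangle^{1/2}\langle S_1^2S_3^2\rangle^{1/2}\le C_0b\,\langle S_1^2S_3^2\rangle^{1/2}\le C_0b\sigma,\qquad C_0=\frac8{\pi\sqrt3}.\tag{9}$$

We begin with localization.

**Theorem 1.** *Let $u(0)\in H^1$ have any shape. If $e+k\le1/4$, then for all times*
$$d>0,\qquad\sqrt{1-d^2}\le2k+2\sqrt{k^2+e}.$$
*In particular, a breather with $M\ge8\sqrt\kappa$ stays localized forever. The second chain never holds more than the fraction $\frac12\big(1-\sqrt{1-16k^2}\big)$ of its norm.*

*Proof.* Since $b^2-2\gamma b\ge-\gamma^2$, inequality (8) gives $(1-d^2)/4\le e+ks$. Using $s\le\sqrt{1-d^2}$ and solving the quadratic inequality gives the stated bound.

If $d=0$ at some time, then $1/4\le e+ks$ forces $s=1$, that is, $u=v$. By uniqueness and the symmetry of (3), $u=v$ at all times. This contradicts $v(0)=0$. ∎

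We now turn to transport.

**Theorem 2.** *Let the initial condition be (4), and let $k\ge16/25$, that is, $M\le5\sqrt\kappa$. Then $d$ decreases strictly from $1$ to $0$ on an interval $[0,\tau_1]$, where*
$$\tau_1<1.116/k,\qquad d'(\tau_1)\le-2\sqrt5\,k/9 .$$
*Hence the second chain holds more than half of the norm at some time $T<1.12/\kappa$.*

The proof uses a sharper form of the last step in (9), which is proved in the Appendix.

**Lemma 2.** *If $d\ge2/3$ and $\sigma\le d$, then $\langle S_1^2S_3^2\rangle\le\sigma^2d^2$.*

*Proof of Theorem 2.* On the plane $(d,j)$ consider the barrier $j=J(d)=\sqrt{1-d^2-\Sigma(d)}$, where
$$\Sigma(d)=\begin{cases}\dfrac{16}9(1-d)^2,&2/3\le d\le1,\\[2mm]\dfrac{76-90d}{81},&0\le d\le2/3.\end{cases}$$
The function $J$ is continuous, positive on $[0,1)$ and concave on $[0,2/3]$. By (6),
$$\big(\sigma^2-\Sigma(d)\big)'=2j\,\big(X+k\Sigma'(d)\big).\tag{10}$$
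We show that every state with $e=0$ lying on the barrier satisfies
$$X<-k\Sigma'(d),\qquad0\le d<1.\tag{11}$$
At $d=2/3$ the derivative is taken from the right.

*Step 1: the arc $2/3\le d<1$.* Put $r=1-d$. Then $\sigma=4r/3<d$ and $-\Sigma'=8\sigma/3$. By (9) and Lemma 2, $X\le C_0b\sigma d$.

If (11) fails, then $bd\ge\pi k/\sqrt3>1.16$. Dividing (8) by $b$ and using $s\le4r/3$, we get
$$b+\frac1b\le2\gamma+\frac{4kr}b\le2-\frac34(2r-r^2)+\frac{4\sqrt3}\pi r(1-r)\le2+0.71r-1.46r^2 .$$
On the other hand, $b>1.16/(1-r)>1$ implies
$$b+\frac1b>1.16(1+r+r^2)+\frac{1-r}{1.16}\ge2.022+0.297r+1.16r^2 .$$
These two bounds require $2.62r^2-0.413r+0.022<0$. This is impossible, because the discriminant is negative.

*Step 2: the arc $0\le d<2/3$.* Suppose that (11) fails, so that $X\ge10k/9$. Since $2\gamma\le1+d$, inequalities (8) give
$$3ks\ge2(1-\gamma)b\ge\tfrac32(1-d)X .$$
Also $s\le\sigma\le1/3+3\sigma^2/4$. Therefore
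$$s_-(d):=\frac{5(1-d)}9\le s\le s_+(d):=\frac{56-45d}{54}.\tag{12}$$

For positive $\lambda,p,q$, let $L$ be $\lambda I$ plus the combination of Pauli matrices with coefficients $(-5p,-5q,4p)$. Then
$$w^\dagger Lw=\rho(\lambda+\zeta),\qquad|Lw|^2=\rho(\Lambda+2\lambda\zeta),$$
where
$$\zeta=-p(5S_1-4S_3)-5qS_2,\qquad\Lambda=\lambda^2+41p^2+25q^2 .$$
On the unit sphere, the Cauchy–Schwarz inequality gives
$$1+S_3^2+\frac{40}9S_1S_3=\frac{34-25S_2^2-(5S_1-4S_3)^2}9\le\frac{34}9-\frac{\zeta^2}{9(p^2+q^2)} .$$
The last expression is at most $2(\lambda+\zeta)(\Lambda+2\lambda\zeta)$ for all real $\zeta$, provided that
$$(\Lambda+2\lambda^2)^2\le\Big(2\lambda\Lambda-\frac{34}9\Big)\Big(4\lambda+\frac1{9(p^2+q^2)}\Big).\tag{13}$$
Under this condition, Lemma 1 and (5) yield
$$\frac{10}3X\le3ks+\omega^3-1,\qquad\omega=\|Lw\|^2=\Lambda-2\lambda\big[p(5s-4d)+5qJ(d)\big].$$
Thus $\omega^3-1\ge k(100/27-3s)$. The last factor is positive and $k\ge16/25$, so
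$$\Theta(s,d):=\max(\omega,0)^3+\frac{48}{25}s\ge\frac{91}{27}>3.37.\tag{14}$$

Since $J$ is concave, $\Theta$ is convex in $(s,d)$. On the trapezoid given by (12) and $d_0\le d\le d_1$, it therefore attains its maximum at a vertex. We cover $[0,2/3]$ by three intervals. At $d=2/3,\ 1/3,\ 1/9,\ 0$ we have $9J=\sqrt{29},\ \sqrt{26},\ \sqrt{14},\ \sqrt5$, respectively. Substitution gives Table 1.

**Table 1.** The parameters $\lambda,p,q,\Lambda$ are exact. The right side of (13) is rounded down; its left side and $\Theta$ are rounded up.

| $[d_0,d_1]$ | $\lambda$ | $p$ | $q$ | $\Lambda$ | Sides of (13) | $\Theta(s_-),\Theta(s_+)$ at $d_0$ | $\Theta(s_-),\Theta(s_+)$ at $d_1$ |
|---|---|---|---|---|---|---|---|
| $[1/3,2/3]$ | 1.33 | 0.02 | 0.08 | 1.9453 | 30.07 < 30.25 | 2.99, 3.24 | 3.11, 3.24 |
| $[1/9,1/3]$ | 1.31 | 0.04 | 0.06 | 1.8717 | 28.14 < 29.96 | 3.32, 3.14 | 3.30, 3.06 |
| $[0,1/9]$ | 1.295 | 0.06 | 0.04 | 1.864625 | 27.24 < 27.91 | 3.29, 2.80 | 3.33, 2.77 |

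In each row (13) holds and $\Theta\le3.33$. This contradicts (14) and completes the proof of (11).

*Step 3: the trajectory.* Since $j'(0)=2k$, we have $j>0$ for small $\tau>0$. For such times, (6) and (9) give
$$\sigma\le C_0\int_0^\tau bj\,d\tau'\le\frac{C_0}{2k}\,(1-d)\max_{[0,\tau]}b .$$
Here $C_0/(2k)<1.15<4/3$, and $b\to1$ as $\tau\to0$. Hence $\sigma^2<\Sigma(d)$, or equivalently $j>J(d)$, for small positive times.

While this inequality holds and $d\ge0$, the function $d$ decreases. At a first contact with the barrier, the left derivative of $\sigma^2-\Sigma(d)$ would be nonnegative. By (10) and (11) it is negative, so no contact occurs. Thus $d'<-2kJ(d)$, and $d$ reaches zero at a time $\tau_1$ with
$$2k\tau_1\le\int_0^1\frac{dy}{J(y)}=\frac35\arccos\frac2{27}+\arcsin\frac1{\sqrt{30}}+\arcsin\frac5{\sqrt{30}}<2.232 .$$
At that time $j\ge J(0)=\sqrt5/9$. ∎

The crossing is transversal, so it persists under small $H^1$ perturbations of the initial condition. For comparison, in the linear system the chains first share the norm equally at $T=\pi/(4\kappa)\approx0.79/\kappa$.

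At stronger coupling, (6) also gives repeated exchange for excitations of any shape.

**Theorem 3.** *Let $u(0)\in H^1$ and $b_0=b(0)$. If $k\ge5Nb_0$ for a positive integer $N$, then*
$$(-1)^m\,d\Big(\frac{m\pi}{2k}\Big)>\frac23,\qquad m=1,\dots,N .$$
*Moreover, for every $k>0$,*
$$\limsup_{\tau\to\infty}\Big|\frac1\tau\int_0^\tau d(\tau')\,d\tau'\Big|\le\frac{1+\sqrt{3e+3k}}{3k}.$$

*Proof.* From (3),
$$\frac{d}{d\tau}\|w_x\|^2=8\operatorname{Re}\int i\,(u^2\bar u_x^2+v^2\bar v_x^2)\,dx .$$
Since $\max\rho\le\|w_x\|$, this gives $b'\le4b^2/\sqrt3$. Hence $b\le b_0/(1-4b_0\tau/\sqrt3)$ while the denominator is positive.

Put $g=d\cos2k\tau+j\sin2k\tau$. Then $g'=-X\sin2k\tau$ and $\sigma^2\le1-g^2$. By (9),
$$\arccos g\le C_0\int_0^\tau b\,d\tau'\le-\frac2\pi\ln\Big(1-\frac{4b_0\tau}{\sqrt3}\Big).$$
For $\tau\le N\pi/(2k)$ the right side is less than $0.83$, and $\cos0.83>2/3$. This proves the first statement.

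For the second, average the identity $2kd=j'+X$. Use $|j|\le1$ and the bound $|X|\le\frac23(1+\sqrt{3e+3k})$, which follows from (8). ∎

## 4. Verification on the initial model

We check the results against the lattice (1) by an error estimate. Take
$$\psi_{n,1}(0)=a\operatorname{sech}\frac{an}{4c},\tag{15}$$
with all other angles and all velocities equal to zero.

**Theorem 4.** *Fix $c>0$, $\tau_0>0$ and the ratio $k=16\chi/a^2>0$. Let $d(\tau)$ correspond to the solution of (3), (4). As $a\to0$,*
$$\frac{H_1-H_2}{H_1+H_2}=d\Big(\frac{a^2t}{32}\Big)+O(a)\qquad\text{uniformly for }0\le t\le\frac{32\tau_0}{a^2}.$$

The proof is given in the Appendix. Combining it with Theorems 1 and 2, we obtain the following for each fixed ratio $a/\sqrt\chi$ and all sufficiently small $a$:

- If $a\le5\sqrt\chi$, then $H_2>H_1$ at some time $t\le2.24/\chi$.
- If $a\ge8\sqrt\chi$, then $H_1>H_2$ throughout $0\le t\le32\tau_0/a^2$, for any prescribed $\tau_0$.

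Thus the same constants bound the critical angular amplitude of the bases.

## 5. Conclusions

We have bounded the threshold of interchain breather transport in the coupled Schrödinger equations without a collective-coordinate assumption. Transport occurs for $M\le5\sqrt\kappa$, and localization is permanent for $M\ge8\sqrt\kappa$. Both statements allow for arbitrary spreading, deformation and radiation, and both apply equally to the dual-core optical coupler.

We do not determine the behavior for $5<M/\sqrt\kappa<8$, nor whether the transition there occurs at a single value. Theorem 2 concerns the first passage to the second chain; repeated exchange is proved under the stronger condition of Theorem 3. For the lattice, localization is proved on the envelope time scale only.

## Appendix

**Proof of Lemma 2.** On the disc $y^2+z^2\le1$, set $F=z^2(1-y^2-z^2)$ and
$$\Pi(y,z)=d^2(2-3\sigma^2)-2jd^2y-2d(d^2-\sigma^2)z .$$
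We have $S_1^2S_3^2=F(S_2,S_3)$ and $\langle\Pi(S_2,S_3)\rangle=\Pi(j,d)=\sigma^2d^2$. It therefore suffices to prove $F\le\Pi$.

First, $\Pi\ge0$ on the disc, because $2-3\sigma^2>0$ and
$$d^2(2-3\sigma^2)^2-4\big[j^2d^2+(d^2-\sigma^2)^2\big]=\sigma^4(9d^2-4)\ge0 .$$
This settles the boundary circle and the line $z=0$, where $F=0$. Since $F$ is even in $z$ and $\sigma\le d$, it remains to consider $z=\theta d$ with $\theta>0$.

For fixed $z$, the function $\Pi-F$ is a convex quadratic in $y$ with its minimum at $y=j/\theta^2$. If this point lies outside the disc, the minimum over the chord is attained on the boundary and is nonnegative. Otherwise $j^2\le\theta^4(1-d^2\theta^2)$, and the minimum equals
$$\frac{d^2(\theta-1)^2}{\theta^2}\Big[d^2\theta^2(\theta^2+2\theta+3)-\theta^2-j^2(2\theta+1)\Big].\tag{1A}$$
By the bound on $j^2$ and $d^2\ge4/9$, the bracket in (1A) is at least
$$\theta^2\Big[\tfrac49(2\theta^5+\theta^4+\theta^2+2\theta+3)-2\theta^3-\theta^2-1\Big]=\frac{\theta^2}9(\theta-1)^2(2\theta+1)^2(2\theta+3)\ge0 .\qquad∎$$

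**Proof of Theorem 4.** We follow the standard justification scheme for cubic nonlinearities [18]. Let $\Delta$ be the second difference in $n$, and let $G(y)=\sin y-y$. The equations of motion are
$$\ddot\psi+\psi-c^2\Delta\psi=\mathcal N(\psi),\tag{2A}$$
$$\mathcal N_{n,i}=c^2\big[G(\psi_{n+1,i}-\psi_{n,i})-G(\psi_{n,i}-\psi_{n-1,i})\big]-G(\psi_{n,i})+\chi\sin(\psi_{n,i}-\psi_{n,3-i}).$$
Put $\varepsilon=a/4$, so that $\chi=k\varepsilon^2$. With $x=\varepsilon n/c$ and $\tau=\varepsilon^2t/2$, define
$$\Psi_{n,i}=\varepsilon A_ie^{-it}-\frac{\varepsilon^3}{48}A_i^3e^{-3it}+\text{c.c.},\qquad(A_1,A_2)=2\sqrt2\,e^{ik\tau}(u,-v).$$

Substitute $\Psi$ into (2A). The terms of order $\varepsilon$ cancel, and so does the third harmonic at order $\varepsilon^3$. The first harmonic at order $\varepsilon^3$ gives
$$i\partial_\tau A_i+\partial_x^2A_i+\tfrac12|A_i|^2A_i+k(A_i-A_{3-i})=0,\tag{3A}$$
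which is equivalent to (3).

The functions $A_i$ are bounded in every $H^m$ on $[0,\tau_0]$. Taylor's formula and the sampling bound $\sum_n|f(\varepsilon n/c)|^2\le C\varepsilon^{-1}\|f\|_{H^1}^2$ show that the residual is $O(\varepsilon^{9/2})$ in $\ell^2$. The initial angles and velocities of $\Psi$ differ from those in (15) by $O(\varepsilon^{5/2})$ in $\ell^2$.

For $R=\psi-\Psi$, define
$$Y^2=\|\dot R\|^2+\|R\|^2+c^2\sum_{n,i}|R_{n+1,i}-R_{n,i}|^2 .$$
While $Y\le\varepsilon$, all angles are $O(\varepsilon)$, and $\mathcal N$ has Lipschitz constant $O(\varepsilon^2)$ in $\ell^2$. Hence $\dot Y\le C\varepsilon^2Y+C\varepsilon^{9/2}$. Gronwall's inequality gives $Y=O(\varepsilon^{5/2})$ for $t\le2\tau_0/\varepsilon^2$, so the condition $Y\le\varepsilon$ persists for small $\varepsilon$.

It follows that $H_i=2\varepsilon^2\sum_n|A_i|^2+O(\varepsilon^3)$. Replacing the sums by integrals gives
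$$H_1=16c\varepsilon\|u\|^2+O(\varepsilon^2),\qquad H_2=16c\varepsilon\|v\|^2+O(\varepsilon^2),$$
which proves the theorem. ∎
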